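\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\def\Z{\mathbb Z}

\begin{document}

\title{On sumsets in torsion-free groups:\\ a short proof with a quadratic bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
B\"or\"oczky, P\'alfy and Serra proved that finite subsets $A,B$ of a
torsion-free group satisfy $|AB|>|A|+|B|+k$ whenever $A$ lies in no left
coset of a cyclic subgroup and $|B|>32(k+3)^6$. We give a short,
self-contained proof, based on deleting one element of $B$ from each coset
of a cyclic subgroup. It requires only $|B|>(k+2)(2k+3)$, which is best
possible up to a factor of $4$.
\end{abstract}

\section{Introduction}

Throughout, $G$ is a torsion-free group, and $A,B$ are finite non-empty
subsets of $G$. We are interested in how far the cardinality of the product
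set $AB=\{ab:\,a\in A,\ b\in B\}$ must exceed $|A|+|B|$, that is, in lower
bounds for
$$
\delta(A,B)=|AB|-|A|-|B|.
$$

For abelian $G$, the answer is governed by dimension. Two progressions with
the same ratio attain the least possible value $\delta(A,B)=-1$, while for
sets of higher dimension much larger lower bounds were found by Freiman
\cite{Fre73}, Ruzsa \cite{Ruz94}, and Gardner and Gronchi \cite{GaG01}.

Without commutativity, the bound $\delta(A,B)\ge -1$ is due to Kemperman
\cite{Kem56}, and its cases of equality to Brailovsky and Freiman
\cite{BrF90}. Suppose now that $A$ lies in no left coset of a cyclic
subgroup. Hamidoune, Llad\'o and Serra \cite{HLS98} obtained
$\delta(A,B)\ge 1$ for $|B|\ge 4$. B\"or\"oczky, P\'alfy and Serra
\cite{BPS12} showed that for every $k\ge 1$ one has $\delta(A,B)>k$ once
$|B|$ exceeds a number depending only on $k$. Writing $c(k)$ for the least
such number, their estimate is $c(k)\le 32(k+3)^6$, and they lowered it to
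$4(2k+3)^3$ for unique product groups. For $k=1$, Abdollahi and Jafari
\cite{AbJ18} gave sharper results in unique product groups, and for
three-element sets. We know of no other proof of the general statement.

We prove the theorem of \cite{BPS12} in the following form, which contains
both of their estimates.

\begin{theorem}
\label{thm:main}
Let $k\ge 0$ be an integer, and let $A,B$ be finite subsets of a
torsion-free group. If $A$ lies in no left coset of a cyclic subgroup and
$|B|>(k+2)(2k+3)$, then
$$
|AB|>|A|+|B|+k.
$$
\end{theorem}
{\bf Remark } In a unique product group, $|B|>(k+2)^2$ is enough; see the
end of Section~\ref{sec:proof}.\\

It was observed in \cite{BPS12} that $c(k)$ grows at least quadratically.
For a simple example, consider the triangles
$T_n=\{(i,j)\in\Z^2:\,i,j\ge 0,\ i+j\le n\}$. If $A=T_1$ and $B=T_{k+1}$,
then $A+B=T_{k+2}$ has $|B|+k+3=|A|+|B|+k$ elements. Hence
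$$
\mbox{$\frac12$}(k+2)(k+3)\le c(k)\le (k+2)(2k+3).
$$

Since $(k+2)(2k+3)<2(k+2)^2$, the case $A=B$ of Theorem~\ref{thm:main}
gives the following. The corresponding range of $n$ in \cite{BPS12} has
order $|A|^{1/6}$.

\begin{cor}
If a finite subset $A$ of a torsion-free group satisfies $|A^2|\le 2|A|+n$
for an integer $n$ with $0\le n\le (|A|/2)^{1/2}-2$, then $A$ lies in a
left coset of a cyclic subgroup.
\end{cor}

Let us call a coset of an infinite cyclic subgroup a {\it line}. The side
need not be specified, as $\langle g\rangle x=x\langle x^{-1}gx\rangle$.
To prove Theorem~\ref{thm:main}, we show that if $\delta(A,B)\le k$, then
every line contains at most $k+2$ points of $B$, and $2k+3$ lines cover
$B$. Both facts come from one observation (Lemma~\ref{peel}): deleting the
first point of $B$ in each left coset of $\langle g\rangle$ decreases
$\delta(A,B)$.

The proof in \cite{BPS12} rests on Hamidoune's isoperimetric method
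\cite{Ham96}. It estimates the size of $2$-atoms and then of $n$-atoms,
settles two degenerate cases by Kemperman's inequality, and reduces the
remaining case to $|A|=3$, which is treated by counting disjoint paths in a
Cayley graph. Here the theory of atoms, Kemperman's inequality, the case
distinction and the three-element case are all dispensed with.

Some ideas are retained. Lemma~\ref{cover} is in substance the estimate for
$2$-atoms in \cite[Lemma~8]{BPS12}, credited there to \cite{Ham96}, and it
uses the same count of two or three translates. The count of right cosets
at its end, and the use of a central subgroup of finite index, occur in the
proof of \cite[Lemma~11]{BPS12}. The deletion itself is a relative of the
compressions along parallel lines used for sumsets in the plane; see
Freiman \cite{Fre73}, or Grynkiewicz and Serra \cite{GrS10}. Everything
that we use is proved below.

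\section{Cosets and peeling}
\label{sec:peel}

We need one standard fact from group theory. The argument is Schur's
transfer (see Robinson \cite[Section 10.1]{Rob96}).

\begin{lem}
\label{cyclic}
A finitely generated torsion-free group $H$ with a cyclic subgroup
$\langle c\rangle$ of finite index is cyclic.
\end{lem}
{\it Proof: } Each generator $s\ne 1$ has a positive power in
$\langle c\rangle$. This power is not $1$, so $s$ commutes with $c^e$ for
some $e\ge 1$. Taking a common multiple of these exponents, we obtain a
central cyclic subgroup $Z$ of $H$ of finite index $n$.

Let $T$ be a set of coset representatives for $Z$. For $h\in H$ and
$t\in T$, write $ht=t_h\,z(h,t)$ with $t_h\in T$ and $z(h,t)\in Z$. Then
$t\mapsto t_h$ permutes $T$, and $z(h'h,t)=z(h',t_h)\,z(h,t)$. Thus
$\tau(h)=\prod_{t\in T}z(h,t)$ defines a homomorphism $H\to Z$, whose
restriction to $Z$ is the $n$-th power map. For any $h\in H$ we have
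$h^n\in Z$, and so $\tau(h)^n=\tau(h^n)=h^{n^2}$. As $H$ is torsion-free,
$\tau$ embeds $H$ in the cyclic group $Z$. \ Q.E.D.\\

For $g\in G\setminus\{1\}$ and a finite set $X\subset G$, let $\nu_g(X)$ be
the number of left cosets of $\langle g\rangle$ that meet $X$, and let
$$
X_g=\{x\in X:\ xg^{-i}\in X\mbox{ for some }i\ge 1\}.
$$
We say that $X_g$ arises from $X$ by {\it peeling}. Since $g$ has infinite
order, peeling removes exactly one point from each coset
$y\langle g\rangle$ that meets $X$, namely the point $yg^j\in X$ with the
least $j$. Therefore
\begin{equation}
\label{size}
|X_g|=|X|-\nu_g(X).
\end{equation}
The set $X_g$ may be empty, in which case we define $\delta$ by the same
formula as before.

\begin{lem}
\label{peel}
For finite non-empty $A,B\subset G$ and $g\in G\setminus\{1\}$, we have
$$
\delta(A,B_g)\le\delta(A,B).
$$
The inequality is strict if $A$ lies in no left coset of a cyclic subgroup.
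\end{lem}
{\it Proof: } A left translation of $A$ affects neither assertion, so let
$1\in A$. If $b$ and $bg^{-i}$ are in $B$, and $a\in A$, then $ab$ and
$abg^{-i}$ are in $AB$. Hence $A\,B_g\subset (AB)_g$, and (\ref{size})
gives
$$
\delta(A,B)-\delta(A,B_g)\ge \nu_g(AB)-\nu_g(B).
$$
The right-hand side is non-negative because $B\subset AB$.

Suppose that it is zero. Then $AB$ and $B$ meet the same left cosets of
$\langle g\rangle$, so left multiplication by any $a\in A$ permutes these
finitely many cosets. Thus $H=\langle A\rangle$ acts on them. For $b\in B$,
the stabilizer of $b\langle g\rangle$ has finite index in $H$, and it is
the cyclic group $H\cap b\langle g\rangle b^{-1}$. By Lemma~\ref{cyclic},
the subgroup $H\supset A$ is cyclic. \ Q.E.D.

\section{Pairs with a small product}
\label{sec:proof}

We apply Lemma~\ref{peel} twice. The strict inequality limits the number of
points of $B$ on a line, and the weak one limits the number of lines needed
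to cover $B$. Write $m(B)$ for the largest number of points of $B$ on one
line.

\begin{lem}
\label{line}
If $A,B\subset G$ are finite and non-empty, and $A$ lies in no left coset
of a cyclic subgroup, then $m(B)\le\delta(A,B)+2$.
\end{lem}
{\it Proof: } We use induction on $|B|$. If $|B|=1$, then $m(B)=1$ and
$\delta(A,B)=-1$. Otherwise $m(B)\ge 2$, since two distinct points $x,y$
lie on the line $x\langle x^{-1}y\rangle$. Choose a line
$x\langle g\rangle$ with $m(B)$ points of $B$. It has $m(B)-1\ge 1$ points
of the proper subset $B_g$ of $B$. By induction and Lemma~\ref{peel},
$$
m(B)\le m(B_g)+1\le\delta(A,B_g)+3\le\delta(A,B)+2,
$$
as required. \ Q.E.D.

\begin{lem}
\label{cover}
If $A,B\subset G$ are finite, $|A|,|B|\ge 2$ and $\delta(A,B)\le k$, then
$B$ is covered by at most $2k+3$ lines.
\end{lem}
{\it Proof: } Choose $U\subset A$ minimal subject to $|U|\ge 2$ and
$\delta(U,B)\le k$. Then choose $V\subset B$ minimal subject to $|V|\ge 2$
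and $\delta(U,V)\le k$.

For $g\ne 1$, the set $V_g$ is a proper subset of $V$, and
$\delta(U,V_g)\le k$ by Lemma~\ref{peel}. Hence $|V_g|\le 1$. It follows
that
$$
|V\cap hV|\le 1\quad\mbox{for all }h\ne 1.
$$
Indeed, if $x\ne y$ and $x,y,hx,hy\in V$, then for $g=x^{-1}y$ the distinct
points $y=xg$ and $hy=hxg$ would both be in $V_g$. Since
$\delta(X,B)=\delta(B^{-1},X^{-1})$ for all $X\subset U$, the same argument
applies to the pair $(B^{-1},U^{-1})$ in place of $(U,V)$. Taking inverses,
we get $|U\cap Uh|\le 1$ for all $h\ne 1$.

Let $s$ be the smaller and $M$ the larger of $|U|$ and $|V|$. Using either
the translates $uV$, $u\in U$, or the translates $Uv$, $v\in V$, we can
write $UV$ as a union of $s$ sets of size $M$, any two of which share at
most one point. Consequently,
\begin{align*}
2M-1&\le |UV|\le M+2+k &&\mbox{if } s=2,\\
3M-3&\le |UV|\le 2M+k &&\mbox{if } s\ge 3.
\end{align*}
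Either way, $|U|\le M\le k+3$.

Take distinct $u,u'\in U$, and put $r=u^{-1}u'$. Then
\begin{equation}
\label{ends}
|rB\setminus B|=|uB\cup u'B|-|B|\le |UB|-|B|\le |U|+k\le 2k+3.
\end{equation}
Each right coset $\langle r\rangle x$ that meets $B$ contains a point of
$rB\setminus B$, namely $r^{j+1}x$, where $j$ is largest with $r^jx\in B$.
So at most $2k+3$ of these lines meet $B$, and they cover $B$. \ Q.E.D.\\

\noindent{\it Proof of Theorem~\ref{thm:main}: } The hypotheses imply
$|A|,|B|\ge 2$. If $\delta(A,B)\le k$, then $B$ is covered by at most
$2k+3$ lines by Lemma~\ref{cover}, and each of them has at most $k+2$
points of $B$ by Lemma~\ref{line}. This contradicts $|B|>(k+2)(2k+3)$.
\ Q.E.D.\\

Finally, let $G$ be a unique product group. This means that the product of
any two finite non-empty subsets contains an element with only one
factorization. In the proof of Lemma~\ref{cover}, let $ub$ be such an
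element of $UB$. Then $\delta(U\setminus\{u\},B)\le\delta(U,B)$, so
minimality forces $|U|=2$, just as for atoms in \cite{BPS12}. Now
(\ref{ends}) gives at most $k+2$ lines, and the bound becomes $(k+2)^2$.

\begin{thebibliography}{99}

\bibitem{AbJ18}
A. Abdollahi, F. Jafari: Cardinality of product sets in torsion-free groups
and applications in group algebras. arXiv:1808.08708.

\bibitem{BPS12}
K.J. B\"or\"oczky, P.P. P\'alfy, O. Serra: On the cardinality of sumsets in
torsion-free groups. Bull. London Math. Soc. 44 (2012), 1034--1041.
Statements are numbered as in arXiv:1009.6140.

\bibitem{BrF90}
L.V. Brailovsky, G.A. Freiman: On a product of finite subsets in a
torsion-free group. J. Algebra 130 (1990), 462--476.

\bibitem{Fre73}
G.A. Freiman: Foundations of a structural theory of set addition. Transl.
Math. Monographs 37, Amer. Math. Soc., 1973.

\bibitem{GaG01}
R.J. Gardner, P. Gronchi: A Brunn--Minkowski inequality for the integer
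lattice. Trans. Amer. Math. Soc. 353 (2001), 3995--4024.

\bibitem{GrS10}
D.J. Grynkiewicz, O. Serra: Properties of two-dimensional sets with small
sumset. J. Combin. Theory Ser. A 117 (2010), 164--188.

\bibitem{Ham96}
Y.O. Hamidoune: An isoperimetric method in additive theory. J. Algebra 179
(1996), 622--630.

\bibitem{HLS98}
Y.O. Hamidoune, A.S. Llad\'o, O. Serra: On subsets with small product in
torsion-free groups. Combinatorica 18 (1998), 529--540.

\bibitem{Kem56}
J.H.B. Kemperman: On complexes in a semigroup. Indag. Math. 18 (1956),
247--254.

\bibitem{Rob96}
D.J.S. Robinson: A course in the theory of groups. Second edition,
Springer, 1996.

\bibitem{Ruz94}
I.Z. Ruzsa: Sum of sets in several dimensions. Combinatorica 14 (1994),
485--490.

\end{thebibliography}

\end{document}
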